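# Which collocation points converge for Abel and Volterra equations of the first kind

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study piecewise polynomial collocation for first-kind Volterra equations with kernel $(t-s)^{\alpha-1}K(t,s)$, $\alpha>0$. For every $\alpha$ and every degree we give a necessary and sufficient condition on the collocation points for convergence to all continuous solutions, on uniform and graded meshes. For Abel equations ($0<\alpha<1$) we prove a maximum principle. It shows that Gauss points, Radau IIA points and all symmetric point sets give quasi-optimal convergence in the maximum norm, in every degree. For integer $\alpha=l$, a convergent method with $k$ points per cell exists if and only if $k\ge l$. With noisy data, every convergent method is an order-optimal regularization under the discrepancy principle.

## 1. The problem and previous results

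Write $\alpha=\nu+\beta$ with $\nu\in\mathbb N_0$ and $0<\beta\le1$. Put $\kappa(x)=x^{\alpha-1}/\Gamma(\alpha)$ for $x>0$, and $\kappa(x)=0$ otherwise. Consider

$$(Au)(t)=\int_0^t\kappa(t-s)K(t,s)u(s)\,ds=f(t),\qquad 0\le t\le1,$$

where $K\in C^{\nu+1}$ on the triangle $0\le s\le t\le1$ and $K(t,t)=1$. The case $K(t,t)\ne0$ reduces to this by division. For $K=1$, $A$ is the Riemann–Liouville integral $J^\alpha$.

Fix $0<c_1<\dots<c_k\le1$. For a mesh $0=t_0<\dots<t_N=1$, put $h_n=t_{n+1}-t_n$ and $h=\max h_n$. Let $\mathbb P_k$ be the polynomials of degree less than $k$. Let $S$ consist of the functions that belong to $\mathbb P_k$ on each cell, and let $X=\{t_n+c_ih_n\}$. The collocation approximation is defined by

$$u_h\in S,\qquad Au_h=f\ \text{ on }X.\tag{1}$$

The question is which $c=(c_i)$ make (1) converge.

**Integer orders.** For $\alpha=1$, smooth solutions and uniform meshes, the classical condition is

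$$\prod_{i=1}^k\frac{1-c_i}{c_i}\le1,\tag{2}$$

with a possible loss of order at equality [2], [4, §2.4]. Eggermont [8] treated $\alpha=2$ with $c_k=1$. Kauthen and Brunner [12] settled the closely related continuous collocation for $\alpha=1$.

Hämarik, Kaltenbacher, Kangro and Resmerita [11] use (1) as their main example of regularization by discretization. Their discrepancy principle assumes a uniform bound $\|Aw\|_\infty\le\Lambda\max_X|Aw|$ for $w\in S$. They state convergence for integer $\alpha=l>2$ as an open problem, report computations suggesting that $k\ge l$ is needed, and leave convergence rates to future work.

**Abel equations.** For $0<\alpha<1$, finding the replacement for (2) is a long-standing open problem; see Brunner [3], [4, Ch. 6].

- Convergence is known for particular low-order schemes: midpoint and trapezoidal rules [17, 16, 7, 14], and Branca's schemes of orders two and three for $\alpha=1/2$ [1].
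- Cameron and McKee [5] give sufficient conditions for product integration that must be verified for each method.
- Eggermont [9] proved that stability of collocation is equivalent to optimal noise amplification, and gave numerical evidence for further methods.
- Dehbozorgi and Nedaiasl [6] give an $L^2$ error analysis of a fully discrete $hp$ scheme under Sobolev regularity assumptions.

Fractional multistep and Galerkin methods have high-order theories [13, 15]. I know of no earlier proof of maximum-norm stability for Abel collocation methods of arbitrary degree.

## 2. New results

Throughout, $\|\cdot\|$ is the supremum norm and $E(u)=\inf_{w\in S}\|u-w\|$. Call (1) **stable** on a family of meshes if, for all sufficiently small $h$, it is uniquely solvable and

$$\|u-u_h\|\le C\,E(u)\qquad\text{for all }u\in L^\infty,\tag{3}$$

with $C$ independent of the mesh. Define

$$W(\tau)=\prod_{i=1}^k\Big(1-\frac\tau{c_i}\Big),\qquad 
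\Delta(z)=(1-z)^{k+\alpha}\det\Big[\sum_{n\ge0}(n+c_i)^{\alpha+j-1}z^n\Big]_{i,j=1}^k .$$

We will show that $\Delta$ extends continuously to $|z|\le1$. Call $c$ **admissible** for the order $\alpha$ if $\Delta$ has no zero in this closed disc.

**Theorem 1 (the criterion).** Fix $\alpha>0$, a kernel $K$, and $\gamma\ge1$. On the meshes $t_n=(n/N)^\gamma$ the following are equivalent.

1. Problem (1) is uniquely solvable for large $N$, and $\|u-u_h\|\to0$ for every $u\in C[0,1]$.
2. The method is stable.
3. $c$ is admissible.

If $\Delta$ has a zero in $|z|<1$, then for $K=1$ and $\gamma=1$ there is $u\in C^\infty[0,1]$ with $\sup_N\|u_h\|_{L^1}=\infty$.

The central result verifies this criterion for the standard methods, in all degrees and for all $\alpha\in(0,1)$.

**Theorem 2 (Abel equations).** Let $0<\alpha<1$ and $k\ge1$.

**(a)** The points $c$ are admissible if

$$|W(\tau)|\le W(\tau-1)\qquad(0\le\tau\le1).\tag{4}$$

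This holds whenever $c_i+c_{k+1-i}\ge1$ for all $i$, in particular for all symmetric sets and for $c_i=i/k$. It also holds for the Radau IIA points.

**(b)** Suppose $|W|\le1$ on $[0,1]$, as is true for the Gauss and Radau IIA points. For an arbitrary mesh put $\mu=\max_{m\le n}h_m/h_n$. If $K=1$, then

$$\|Aw\|\le C\max_X|Aw|\quad(w\in S),\qquad \|u-u_h\|\le C\mu^\alpha E(u),$$

where $C$ depends only on $\alpha$ and $c$. For the Radau IIA points, $\mu^\alpha$ can be replaced by $1+\log\mu$. For general $K$, the method is stable on every family of meshes with bounded $\mu$.

**(c)** Suppose $c_k=1$ and $c_i+c_{k-i}\ge1$ for $1\le i<k$. Then $c$ is admissible for the order $1+\alpha$. Moreover, let $K\in C^2$ and $u\in C^1$. On the meshes of Theorem 1, for large $N$, there is a unique *continuous* piecewise polynomial $w$ of degree at most $k$ with $w(0)=u(0)$ and $Aw=f$ on $X$. It satisfies $\|u-w\|\le Ch\,E(u')$.

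Thus Gauss and Radau IIA collocation have the full order $h^k$ for $u\in C^k$. If $u$ has the typical singularity $|u^{(j)}(t)|\le Ct^{s-j}$, $1\le j\le k$, with $0<s<1$, then Taylor's formula gives $E(u)=O(N^{-\min(k,\gamma s)})$. Grading with $\gamma\ge k/s$ therefore restores the full order. Part (c) gives order $h^{k+1}$ for all Lobatto and equidistant continuous schemes. Its case $k=1$ is the trapezoidal method.

**Proposition 3.** For each $0<\alpha<1$, condition (2) is neither necessary nor sufficient.

**(a)** For $k=1$, the point $c_1$ is admissible if and only if $c_1>c_*$, where $c_*\in(0,\frac12)$ is the unique root of

$$c^\alpha=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty e^{-cy}\tanh(y/2)\,y^{-1-\alpha}\,dy .$$

**(b)** For $c=(\varepsilon,2\varepsilon,1)$ the product in (2) is zero, but $\Delta$ has a zero in $|z|<1$ when $\varepsilon$ is small.

**Theorem 4 (integer orders).** Let $\alpha=l\in\mathbb N$. Write $[x^i]$ for the $i$-th Taylor coefficient at $0$, and set

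$$R(x)=\prod_{i=1}^k\frac{1-c_i+x}{c_i-x},\qquad G_{ij}=[x^i]\,(1+x)^jR(x)\quad(0\le i,j<l).$$

Then $c$ is admissible if and only if the nonnegative matrix $G$ has spectral radius $\rho(G)<1$. Moving points to the right preserves admissibility. Admissible points exist if and only if $k\ge l$. If $k<l$, then $\Delta$ has a zero in $|z|<1$, except when $(k,l,c_1)=(1,2,1)$.

For the last theorem, use uniform meshes and write $S_N$, $X_N$, $E_N$. Let $u_N^\delta$ solve (1) with data $f^\delta\in C[0,1]$, where $\|f^\delta-f\|\le\delta$ and $\delta>0$.

**Theorem 5 (regularization).** Let $\alpha>0$, let $c$ be admissible, and let (3) hold for $N\ge N_0$. There is $\Lambda<\infty$ such that $\|Aw\|\le\Lambda\max_{X_N}|Aw|$ for all $N\ge N_0$ and $w\in S_N$.

Fix $b>1+\Lambda$, and let $N(\delta)$ be the first $N\ge N_0$ with $\|Au_N^\delta-f^\delta\|\le b\delta$. For every $u\in C[0,1]$ this index is finite, and

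$$\|u-u^\delta_{N(\delta)}\|\le C\inf_{n\ge N_0}\Big(\sup_{m\ge n}E_m(u)+n^\alpha\delta\Big).\tag{5}$$

In particular, the error tends to zero with $\delta$. For $u$ in the Hölder class $C^s$, $0<s\le k$, it is $O(\delta^{s/(s+\alpha)})$, and this order is optimal.

All integrals in (1) are assumed exact. If $\Delta$ has zeros on the unit circle but none inside, the method fails for some continuous solution but may converge for smooth ones, as happens for $\alpha=1$. We do not determine the order in that borderline case.

## 3. Preliminaries

Functions are extended by zero to the left. Unique solvability together with (3) is equivalent to

$$Ae=0\text{ on }X\quad\Longrightarrow\quad\|e\|\le C\,E(e)\qquad(e\in L^\infty).\tag{6}$$

Indeed, (6) with $e\in S$ shows that the square system (1) is nonsingular, and $e=u-u_h$ gives (3). Conversely, $Ae=0$ on $X$ means $e_h=0$. Since $u\mapsto u_h$ is a projection onto $S$, (3) is also equivalent to a uniform bound $\|u_h\|\le C\|u\|$.

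The operator $J^\alpha$ maps $\mathbb P_k$ bijectively onto $\tau^\alpha\mathbb P_k$. Hence, for $K=1$, problem (1) is uniquely solvable, cell by cell, on every mesh.

**Lemma 6.** We have $A=J^\alpha(I+B)$, where $B$ is a Volterra operator with continuous kernel. On any family of meshes, (1) is stable for $A$ if and only if it is stable for $J^\alpha$.

*Proof.* The factorization is classical [10]. The kernel of $J^{1-\beta}A$ is $(t-s)^\nu\tilde K(t,s)/\nu!$. Here $\tilde K$ is the average of $K(s+\theta(t-s),s)$ over $\theta$ with the Beta$(\alpha,1-\beta)$ distribution, or $\tilde K=K$ if $\beta=1$. Thus $\tilde K\in C^{\nu+1}$ and $\tilde K(t,t)=1$. Differentiating $\nu+1$ times gives $J^{1-\beta}A=J^{\nu+1}(I+B)$, and $J^{1-\beta}$ is injective.

The inverse of $I+B$ is $I+\tilde B$, with $\tilde B$ of the same type. Both $B$ and $\tilde B$ map the unit ball of $L^\infty$ into equicontinuous sets. So $E(Be)+E(\tilde Be)\le\epsilon(h)\|e\|$, where $\epsilon(h)\to0$.

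Suppose stability holds for $J^\alpha$, and $Ae=0$ on $X$. Applying (6) to $(I+B)e$ gives

$$\|e\|\le C\|(I+B)e\|\le C'E(e)+C'\epsilon(h)\|e\|.$$

For small $h$ the last term is absorbed. The converse follows in the same way from $J^\alpha=A(I+\tilde B)$. ∎

In the next lemma the mesh may cover any bounded interval. The constants do not depend on its length.

**Lemma 7.**

**(a)** If $r=J^\alpha e$ vanishes on $X$, then $\|r^{(j)}\|\le Ch^{\alpha-j}\|e\|$ for $0\le j\le\nu$.

**(b)** If $F\in C^{\nu+1}$ vanishes on $(-\infty,a]$, then $F=J^\alpha g$, where $g$ vanishes there and, for every $h>0$,
$$\|g\|\le C\big(h^{-\beta}\|F^{(\nu)}\|+h^{1-\beta}\|F^{(\nu+1)}\|\big).$$

**(c)** In (a), assume $h\le1$ and $\|e\|\le1$. Let $\chi$ be smooth and zero on $(-\infty,a]$, with $0\le\chi\le1$ and $\|\chi^{(j)}\|\le\epsilon\le1$ for $1\le j\le\nu+1$. Then $\chi r=J^\alpha\tilde e$, where $\tilde e$ vanishes on $(-\infty,a]$ and $\|\tilde e-\chi e\|\le C\epsilon^\beta$.

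*Proof.* (a) The function $r^{(\nu)}=J^\beta e$ is $\beta$-Hölder with constant $C\|e\|$. By Rolle's theorem, each of $r,\dots,r^{(\nu)}$ has a zero in every subinterval of $(-\infty,t_N]$ of length $3(\nu+1)h$. This bounds $r^{(\nu)}$, and integration bounds the lower derivatives.

(b) Take $g=D^\beta F^{(\nu)}$. Here $D^1v=v'$, and for $\beta<1$ we use Marchaud's formula

$$D^\beta v(t)=J^{1-\beta}v'(t)=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\frac{v(t)-v(t-y)}{y^{1+\beta}}\,dy.$$

Splitting the integral at $y=h$ gives the bound.

(c) Put $v=J^\beta e$, which is bounded by (a). Then $\chi v=J^\beta(\chi e+g_0)$, where $g_0=\chi'v$ if $\beta=1$, and otherwise

$$g_0(t)=\frac{\beta}{\Gamma(1-\beta)}\int_0^\infty\frac{\chi(t)-\chi(t-y)}{y^{1+\beta}}\,v(t-y)\,dy.$$

For smooth compactly supported $e$ this identity follows from Marchaud's formula. It extends to all $e$ by continuity in $L^1$. Since $|\chi(t)-\chi(t-y)|\le\min(1,\epsilon y)$, we have $\|g_0\|\le C\epsilon^\beta$.

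By Leibniz' rule and (a), $(\chi r)^{(\nu)}=\chi v+F$ with $\|F\|+\|F'\|\le C\epsilon$. Part (b), at order $\beta$, gives $F=J^\beta g_1$ with $\|g_1\|\le C\epsilon$. Take $\tilde e=\chi e+g_0+g_1$. ∎

## 4. The maximum principle: proof of Theorem 2

Here $0<\alpha<1$. We prove stability directly. Theorem 1, proved independently in §5, converts stability on uniform meshes into admissibility.

### 4.1 An exact formula for the residual

Define

$$p(\tau,x)=\frac{\sin\pi\alpha}{\pi}\,\frac{\tau^\alpha}{x^\alpha(\tau+x)}\qquad(\tau,x>0).$$

This is the classical overshoot density of the stable subordinator. We need two elementary properties:

$$\int_0^\infty p(\tau,x)\,dx=1,\qquad\int_1^\infty p(\tau,x)\,dx\ge\eta\tau^\alpha\quad(0<\tau\le1),\tag{7}$$

where $\eta=\int_1^\infty p(1,x)\,dx>0$.

For $y<a<t$, the substitution $x=(a-s)/(s-y)$ gives

$$\frac{\sin\pi\alpha}{\pi}\int_y^a\Big(\frac{t-a}{a-s}\Big)^\alpha\frac{(s-y)^{\alpha-1}}{t-s}\,ds=(t-y)^{\alpha-1}.$$

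Let $u\in L^\infty$, $w\in S$ and $r=J^\alpha(u-w)$. For any function $v$, write $v_n(\tau)=v(t_n+\tau h_n)$. The last identity with $a=t_n$, together with Fubini's theorem, yields

$$r_n(\tau)=h_n^\alpha J^\alpha(u_n-w_n)(\tau)+\int_0^\infty p(\tau,x)\,r(t_n-xh_n)\,dx.\tag{8}$$

Let $\mathcal L$ be interpolation at the $c_i$ from the space $\tau^\alpha\mathbb P_k$. Then $(I-\mathcal L)J^\alpha w_n=0$. The function

$$\frac{1-W(\tau)/W(-x)}{\tau+x}$$

belongs to $\mathbb P_k$ as a function of $\tau$, and it equals $1/(\tau+x)$ at each $c_i$. Hence $(I-\mathcal L)p(\cdot,x)=p(\cdot,x)\,W/W(-x)$. Applying $I-\mathcal L$ to (8) gives the key formula

$$\boxed{\,r_n(\tau)=d_n(\tau)+\int_0^\infty p(\tau,x)\,\frac{W(\tau)}{W(-x)}\,r(t_n-xh_n)\,dx\,}\tag{9}$$

where $d_n=\mathcal Lr_n+h_n^\alpha(I-\mathcal L)J^\alpha u_n$. This local term satisfies

$$|d_n(\tau)|\le C_0\tau^\alpha\big(\max_X|r|+h_n^\alpha\|u\|\big).\tag{10}$$

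So the whole history enters through a probability density, multiplied by a ratio of nodal polynomials.

If $w=u_h$, then $r=0$ on $X$. Evaluating (8) at the $c_i$ gives

$$\|w_n\|\le C\Big(\|u\|+h_n^{-\alpha}\max_i\int_0^\infty p(c_i,x)\,|r(t_n-xh_n)|\,dx\Big).\tag{11}$$

### 4.2 Part (a)

Rescale the uniform mesh to $t_n=n$. Let $\|u\|\le1$ and $w=u_h$. We show by induction on $n$ that

$$|r_n(\tau)|\le M\,W(\tau-1),\qquad M=3C_0/\eta.$$

An earlier point has the form $n-x=n-j+\tau'$, with $j\ge1$ and $\tau'\in(0,1]$. By the induction hypothesis,

$$\frac{|r(n-x)|}{W(-x)}\le M\prod_{i=1}^k\frac{c_i+1-\tau'}{c_i+j-\tau'}.$$

This also holds when $n-x\le0$, where $r=0$. The product equals $1$ for $j=1$ and is at most $2/3$ for $j\ge2$, that is, for $x\ge1$. By (7), (9) and (10),

$$|r_n(\tau)|\le C_0\tau^\alpha+M|W(\tau)|\,(1-\eta\tau^\alpha/3)\le M\,W(\tau-1).$$

The last step uses (4) and $W(\tau-1)\ge1$. Thus $r$ is uniformly bounded, and (11) proves stability.

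If $c_i+c_{k+1-i}\ge1$, then $|c_i-\tau|\le c_{k+1-i}+1-\tau$ on $[0,1]$. Multiplying these inequalities gives (4).

Let $P_j$ be the Legendre polynomials and $y=2\tau-1$. For the Gauss points, $|W|=|P_k(y)|$. For the Radau IIA points, $|W|=\frac12|P_k(y)-P_{k-1}(y)|$. In both cases $|W|\le1$ on $[0,1]$, which implies (4).

### 4.3 Part (b)

Since $W(-x)\ge1+x$ and $|W(\tau)|\le1$, (7) gives

$$\int_0^\infty p(\tau,x)\frac{|W(\tau)|}{W(-x)}\,dx\le1-\tfrac12\eta\tau^\alpha.$$

Induction in (9), using (10), shows that on every mesh

$$\sup_{[0,t_{n+1}]}|r|\le\frac{2C_0}{\eta}\Big(\max_X|r|+\|u\|\max_{m\le n}h_m^\alpha\Big).$$

Taking $u=0$ proves the first inequality in (b). Taking $w=u_h$ and using (11) gives $\|u_h\|\le C\mu^\alpha\|u\|$, and hence the second. Lemma 6 covers general $K$.

For the Radau IIA points, the Christoffel–Darboux identity

$$k\,(P_{k-1}-P_k)(y)=(1-y)\sum_{j<k}(2j+1)P_j(y)$$

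gives $|W(\tau)|\le\min(1,k(1-\tau))\le(k(1-\tau))^\alpha$. Also $W(-x)\ge1+kx$. Therefore

$$\frac{|W(\tau)|\,x^\alpha}{W(-x)}\le\theta(1-\tau)^\alpha,\qquad\theta=\max_{y\ge0}\frac{y^\alpha}{1+y}<1.$$

Let $\|u\|\le1$ and $w=u_h$. The function $d_n$ is $\alpha$-Hölder with constant $C_1h_n^\alpha$, and it vanishes at $c_k=1$. We claim that

$$|r_n(\tau)|\le Mh_n^\alpha(1-\tau)^\alpha,\qquad M=C_1/(1-\theta).$$

This bound on the earlier cells implies $|r(t_n-xh_n)|\le Mh_n^\alpha\min(x,\mu)^\alpha$. Then (9) gives $|r_n(\tau)|\le(C_1+\theta M)h_n^\alpha(1-\tau)^\alpha$, which closes the induction. Finally, $\int_0^\infty p(c_i,x)\min(x,\mu)^\alpha dx\le C(1+\log\mu)$, and (11) applies.

### 4.4 Part (c)

Take $t_n=n$ and $\|g\|\le1$. Let $g_h$ be the collocation approximation of $g$ for the operator $J^{1+\alpha}$. Put $u=J^1g$ and $w=J^1g_h$. Then $r=J^\alpha(u-w)$ is $C^1$, and it vanishes on $X$ and at the integers. Formula (8), which does not depend on the degree of $w$, reads

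$$\frac{r_n(\tau)}{\tau^\alpha}=\int_0^1\kappa(1-y)(u_n-w_n)(\tau y)\,dy+\frac{\sin\pi\alpha}{\pi}\int_0^\infty\frac{r(n-x)}{x^\alpha(\tau+x)}\,dx.\tag{12}$$

Since $r(n+y)=O(|y|)$, all terms extend continuously to $\tau=0$, where the left side vanishes.

Subtract from (12) its polynomial interpolant at the $k+1$ nodes $0,c_1,\dots,c_k$. The $w_n$ term disappears. The $u_n$ term is uniformly Lipschitz, so its interpolation error is uniformly Lipschitz too, and this error vanishes at $\tau=1$. We obtain (9) with $\tilde W(\tau)=\tau W(\tau)$ in place of $W$, and with $|d_n(\tau)|\le C\tau^\alpha(1-\tau)$.

The pairing in §4.2, now including $c_0=0$, gives $|\tilde W(\tau)|\le|\tilde W(\tau-1)|$. Also $|\tilde W(\tau-1)|\ge1-\tau$. The induction of §4.2 therefore yields $|r_n(\tau)|\le M|\tilde W(\tau-1)|$ for a constant $M$.

In particular $|r(n-x)|\le C\min(x,1)$, so the last integral in (12) is uniformly bounded. Evaluating (12) at the $k+1$ nodes now bounds the polynomial $w_n-u(n)$, and hence its derivative. Thus $\|g_h\|\le C$, and $c$ is admissible for the order $1+\alpha$.

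For general $K\in C^2$, the operator $AJ^1$ is of our type with order $1+\alpha$. Its kernel factor is $\alpha\int_0^1y^{\alpha-1}K(t,t-y(t-s))\,dy$. Continuous collocation for $u$ is exactly (1) for $u'$ with this operator. By Theorem 1 it is uniquely solvable for large $N$, and $e=u-w$ satisfies $\|e'\|\le CE(u')$.

Put $r=Ae=AJ^1e'$. Lemmas 6 and 7(a), at order $1+\alpha$, give $\|r\|+h\|r'\|\le Ch^{1+\alpha}\|e'\|$. Lemma 7(b), at order $\alpha$, then gives $\|(I+B)e\|\le Ch\|e'\|$. Hence $\|e\|\le Ch\,E(u')$. ∎

## 5. Proof of Theorem 1

Statement 2 implies statement 1, since $E(u)\to0$ for continuous $u$. Conversely, statement 1 and the Banach–Steinhaus theorem give $\|u_h\|\le C\|u\|$ on $C[0,1]$. This bound extends to $L^\infty$ by bounded almost-everywhere approximation.

It remains to compare statements 2 and 3. By Lemma 6 we may take $K=1$.

### 5.1 The symbol

Use the mesh $t_n=n$ on $[0,\infty)$. For $|z|<1$, define $\mathcal N(z):L^\infty(0,1)\to\mathbb C^k$ by

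$$(\mathcal N(z)\phi)_i=\sum_{n\ge0}z^n\int_0^1\kappa(n+c_i-s)\phi(s)\,ds.$$

Let $\mathcal M(z)$ be its restriction to $\mathbb P_k$, written in the monomial basis. The matrix $\mathcal M(0)$ is invertible. With $w=u_h$, equation (1) is the identity of formal series $\mathcal M(z)\sum w_nz^n=\mathcal N(z)\sum u_nz^n$. Thus

$$w_n=\sum_{j=0}^nQ_ju_{n-j},\qquad\text{where }Q(z)=\sum_{j\ge0}Q_jz^j=\mathcal M(z)^{-1}\mathcal N(z).\tag{13}$$

Let $T$ be the shift $q(s)\mapsto q(s+1)$ on polynomials. Considering $u(t)=t^{j-1}$ shows that the $(i,j)$ entry of $\mathcal M(z)(I-zT)^{-1}$ is

$$\frac{\Gamma(j)}{\Gamma(j+\alpha)}\sum_{n\ge0}(n+c_i)^{\alpha+j-1}z^n.$$

Since $\det(I-zT)=(1-z)^k$ on $\mathbb P_k$,

$$\Delta(z)=\text{const}\cdot(1-z)^\alpha\det\mathcal M(z),\qquad\text{const}>0.\tag{14}$$

The singularity at $z=1$ has rank one, as the following form of Lerch's expansion shows. For $\operatorname{Re}\sigma>0$, the periodic function $\sum_{n\in\mathbb Z}e^{-\sigma(n+x)}\kappa(n+x)$ is integrable over a period. Its Fourier coefficients are $(\sigma+2\pi\mathrm im)^{-\alpha}$. Write it as $\sigma^{-\alpha}+H_\sigma(x)$. Then

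$$H_\sigma(x)-H_1(x)=\sum_{m\ne0}\big[(\sigma+2\pi\mathrm im)^{-\alpha}-(1+2\pi\mathrm im)^{-\alpha}\big]e^{2\pi\mathrm imx}.$$

The terms are $O(|m|^{-1-\alpha})$, locally uniformly in the strip $\Sigma=\{|\operatorname{Im}\sigma|<2\pi\}$. So $H_\sigma$ extends to an analytic $L^1$-valued function on $\Sigma$, and

$$(\mathcal N(e^{-\sigma})\phi)_i=e^{\sigma c_i}\int_0^1\big(\sigma^{-\alpha}+H_\sigma(c_i-s)\big)e^{-\sigma s}\phi(s)\,ds.$$

Divide row $i$ by $e^{\sigma c_i}$, subtract the first row from the others, and multiply the first row by $\sigma^\alpha$. Call the result $\tilde{\mathcal N}(\sigma)$, and call its restriction to polynomials $\tilde{\mathcal M}(\sigma)$. Its rows integrate $e^{-\sigma s}\phi(s)$ against

$$1+\sigma^\alpha H_\sigma(c_1-s),\qquad H_\sigma(c_i-s)-H_\sigma(c_1-s)\quad(2\le i\le k).\tag{15}$$

These rows are continuous at $\sigma=0$.

**Claim A.** For $\operatorname{Re}\sigma\ge0$ and $|\operatorname{Im}\sigma|\le\pi$, the functions (15) are linearly independent. Hence $\tilde{\mathcal N}(\sigma)$ is onto.

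A linear relation among them has the form $y_0+\sum_{i=1}^ky_iH_\sigma(c_i-s)=0$, where $y_0,y_2,\dots,y_k$ are its coefficients. Taking Fourier coefficients gives $y_0=0$ and $\sum_iy_ie^{2\pi\mathrm imc_i}=0$ for $m=1,\dots,k$. The numbers $e^{2\pi\mathrm ic_i}$ are distinct, so all $y_i$ vanish.

**Claim B.** For $\|\phi_j\|\le1$, the Taylor coefficients of

$$F(z)=(1-z)^\alpha\det[\mathcal N(z)\phi_1,\dots,\mathcal N(z)\phi_k]$$

are bounded by $C(n+1)^{-1-\alpha}$, uniformly in the $\phi_j$.

Indeed, the row operations give

$$F(e^{-\sigma})=\Big(\frac{1-e^{-\sigma}}\sigma\Big)^\alpha e^{\sigma\sum c_i}\det[\tilde{\mathcal N}(\sigma)\phi_j]_j=a_0(\sigma)+\sigma^\alpha a_1(\sigma).\tag{16}$$

The factor in front of the determinant is analytic and zero-free in $\Sigma$. The functions $a_0,a_1$ are analytic in $\Sigma$ and locally bounded, uniformly in the $\phi_j$.

By the identity theorem, the right side of (16) takes equal values at $\sigma\pm\pi\mathrm i$ whenever $|\operatorname{Im}\sigma|<\pi$. Hence $F$ extends analytically to $\mathbb C\setminus[1,\infty)$. It is bounded for $|z|\le2$, and its jump at $x\in[1,2]$ is $O((x-1)^\alpha)$. Cauchy's formula on the slit disc bounds the $n$-th coefficient by

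$$C2^{-n}+C\int_1^2(x-1)^\alpha x^{-n-1}dx\le C'(n+1)^{-1-\alpha}.$$

This proves Claim B. In particular, $\Delta$ has summable coefficients and is continuous on the closed disc.

### 5.2 Uniform meshes

Suppose $c$ is admissible. Wiener's lemma says that a power series with summable coefficients and no zero in the closed unit disc has a reciprocal with summable coefficients. (For its use with scalar Abel schemes, see [14].) It applies to $\Delta$.

By Cramer's rule and (14), each component of $Q(z)\phi$ is a constant times $F(z)/\Delta(z)$, with $F$ as in Claim B. Hence $\sum\|Q_j\|<\infty$, and (13) gives stability.

Conversely, assume stability. In (13), choose each $u_n=\pm\phi$ with suitable signs. This shows, component by component, that $\sum_j|Q_j\phi|<\infty$ for every $\phi$. So $Q(z)\phi$ is continuous on the closed disc, and

$$\tilde{\mathcal M}(\sigma)Q(e^{-\sigma})\phi=\tilde{\mathcal N}(\sigma)\phi\qquad(\operatorname{Re}\sigma\ge0,\ |\operatorname{Im}\sigma|\le\pi).\tag{17}$$

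By Claim A, $\tilde{\mathcal M}(\sigma)$ is onto. By (14) and (16), $\Delta(z)\ne0$ for $0<|z|\le1$. Also $\Delta(0)\neq0$, because $\mathcal M(0)$ is invertible.

For the divergence statement, suppose $\sup_N\|u_h\|_{L^1}<\infty$ for every $u\in C^\infty[0,1]$. The Banach–Steinhaus theorem in this Fréchet space gives $\|u_h\|_{L^1}\le C\|u\|_{C^m}$ for some $m$. Taking $u(t)=\phi(Nt)$ with $\phi\in C_c^\infty(0,1)$ gives $|Q_{N-1}\phi|=O(N^{m+1})$.

Then (17) holds for these $\phi$ and for $\operatorname{Re}\sigma>0$. By Claim A the vectors $\tilde{\mathcal N}(\sigma)\phi$ still span $\mathbb C^k$. So $\Delta$ has no zero in the open disc.

### 5.3 Graded meshes

For a finite mesh $\mathcal T$ on any interval, let $\lambda(\mathcal T)$ be the $L^\infty$ norm of the collocation projection for $J^\alpha$. It has three properties.

- It is invariant under translation and dilation.
- It does not increase on passing to a block of consecutive cells. To see this, extend $u$ by zero.
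- For a fixed number of cells, it is continuous in the mesh points. Indeed, the collocation matrix is continuous and invertible, and translation of $\kappa$ is continuous in $L^1_{\rm loc}$.

The graded meshes are dilations of the initial blocks of $t_n=n^\gamma$. For this mesh, $h_n$ is nondecreasing and $h_{n+1}/h_n\to1$. After rescaling, blocks with a fixed number of cells therefore converge to a uniform mesh as they move to infinity. So stability on graded meshes implies stability on uniform meshes.

Conversely, suppose $\lambda\le\lambda_0$ for all uniform meshes. Fix a large integer $L$. Choose $n_0\ge L$ so that every block of $L$ cells ending with a cell $n\ge n_0$ has $\lambda\le\lambda_0+1$ and cell lengths in $[h_n/2,h_n]$.

Let $J^\alpha e=0$ on $X$ and $\|e\|=1$. By (6), we need a uniform lower bound for $E(e)$. Choose a cell $n$ on which $e$ has norm $1$, and discard the later cells. If $n<n_0$, only finitely many meshes occur, and the bound follows.

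Otherwise rescale so that $h_n=1$. All cells now have length at most $1$. Choose a smooth cutoff $\chi$ that vanishes to the left of the last $L$ cells, equals $1$ on the last cell, and has derivatives of orders $1,\dots,\nu+1$ bounded by $C/L$.

Lemma 7(c) gives $\tilde e$, supported in this block, with $J^\alpha\tilde e=0$ on $X$ and $\|\tilde e-\chi e\|\le CL^{-\beta}$. Replacing $\chi$ by a constant on each cell shows that $E(\chi e)\le E(e)+C/L$. Hence

$$1-CL^{-\beta}\le\|\tilde e\|\le(\lambda_0+2)E(\tilde e)\le(\lambda_0+2)\big(E(e)+CL^{-\beta}\big).$$

The constants do not depend on $L$. Taking $L$ large gives the required lower bound. ∎

## 6. Proofs of Proposition 3 and Theorem 4

**Proposition 3(a).** For $k=1$, write $c=c_1$. Then

$$\begin{aligned}\Gamma(1+\alpha)\mathcal M(z)&=c^\alpha+\sum_{n\ge1}\big[(n+c)^\alpha-(n-1+c)^\alpha\big]z^n\\&=c^\alpha+\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{z}{1-ze^{-y}}\,\frac{e^{-cy}(1-e^{-y})}{y^{1+\alpha}}\,dy.\end{aligned}$$

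The imaginary part has the sign of $\operatorname{Im}z$. On $[-1,1)$ the function is increasing, and it is positive at $0$. Also $\Delta(1)\ne0$, by (15) and (16). So $c$ is admissible exactly when $\mathcal M(-1)>0$.

The number $\Gamma(1+\alpha)\mathcal M(-1)$ is the left side minus the right side of the equation for $c_*$. It is strictly increasing in $c$ and negative at $c=0$. By Theorem 2(a) it is positive at $c=\frac12$. ∎

**Proposition 3(b).** Let $v(t)=\big(\sum_n(n+t)^{\alpha+j}z^n\big)_{j=0,1,2}$ and $e_1=(1,0,0)$. Since $v(t)=t^\alpha(1,t,t^2)+zv(1+t)$,

$$v(t)-zv(1)=t^\alpha e_1+tz\,v'(1)+O(t^{1+\alpha})\qquad(t\to0).$$

Consequently, locally uniformly in $|z|<1$,

$$\varepsilon^{-1-\alpha}\det[v(\varepsilon),v(2\varepsilon),v(1)]\longrightarrow(2-2^\alpha)\,z\det[e_1,v'(1),v(1)].$$

The last determinant equals $-1$ at $z=0$, so the limit has a simple zero there. By Hurwitz's theorem, $\Delta$ has a zero tending to $0$ as $\varepsilon\to0$. ∎

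**Theorem 4.** On the unit mesh, write

$$(J^lw)(n+x)=p_n(x)+J^lw_n(x),\qquad p_n\in\mathbb P_l,\quad p_0=0.$$

Put $Uq=(J^lq)(1+x)\bmod x^l$ and $Vp=(p(c_i))_i$, and let the shift $T$ now act on $\mathbb P_l$. Then $p_{n+1}=Tp_n+Uw_n$, so

$$\mathcal M(z)=\mathcal M(0)+zV(I-zT)^{-1}U.$$

Computing the determinant of $\begin{pmatrix}I-zT&-zU\\V&\mathcal M(0)\end{pmatrix}$ by both Schur complements gives

$$(1-z)^l\det\mathcal M(z)=\det\mathcal M(0)\,\det(I-zZ),\qquad Z=T-U\mathcal M(0)^{-1}V.$$

For $p\in\mathbb P_l$, the polynomial $p-J^l\mathcal M(0)^{-1}Vp$ has degree less than $k+l$ and vanishes at the $c_i$. It therefore equals $Wq$ with $q\in\mathbb P_l$. Modulo $x^l$ we have

$$p\equiv Wq,\qquad Zp\equiv W(1+x)\,q(1+x).$$

Multiplication by $W$ is invertible modulo $x^l$, and $W(1+x)/W(x)=(-1)^kR(x)$. So $Z$ is similar to $(-1)^kG$. By (14),

$$\Delta(z)=\Delta(0)\det\big(I-(-1)^kzG\big).$$

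This proves the criterion $\rho(G)<1$.

Each factor of $R$ has the expansion $\frac{1-c_i}{c_i}+\sum_{j\ge1}c_i^{-j-1}x^j$. Hence the entries of $G$ are nonnegative and nonincreasing in each $c_i$. The spectral radius is therefore nonincreasing too.

Suppose $k\ge l$. As all $c_i\to1$, we have $R\to x^k/(1-x)^k$, so $G\to0$. Any distinct points sufficiently close to $1$ are admissible.

Suppose $k<l$. Then

$$\rho(G)\ge G_{kk}\ge[x^k]R\ge\prod_ic_i^{-2}\ge1.$$

The last inequality is strict unless $k=1$ and $c_1=1$. In that case $G_{22}=3$ if $l\ge3$, while $\rho(G)=1$ if $l=2$. ∎

For $l=1$, $\rho(G)$ is the product in (2). For $l=2$ and $c_k=1$, it is $\prod_{i<k}(1-c_i)/c_i$, which recovers Eggermont's condition [8].

## 7. Proof of Theorem 5

We first deduce noise bounds from stability. For Abel equations this implication is due to Eggermont [9].

Let $w\in S_N$ and $d=\max_{X_N}|Aw|$. The points of $X_N\cup\{0\}$ are at least $\text{const}/N$ apart. A sum of disjoint bumps gives a smooth $F$, zero on $(-\infty,0]$, with $F=Aw$ on $X_N$ and $\|F^{(j)}\|\le C_jN^jd$.

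By Lemmas 7(b) and 6, $F=Ag$ with $\|g\|\le CN^\alpha d$. Now $w$ is the collocation approximation of $g$, so

$$\|w\|\le CN^\alpha\max_{X_N}|Aw|.\tag{18}$$

Since $A(w-g)$ vanishes on $X_N$, Lemmas 6 and 7(a) give $\|Aw-F\|\le Cd$. This proves $\Lambda<\infty$.

Put $E_n^*=\sup_{m\ge n}E_m(u)$, and let $u_N$ be the approximation for exact data. By (3) and Lemmas 6 and 7(a),

$$\|u-u_N\|\le CE_N^*,\qquad\|A(u-u_N)\|\le CN^{-\alpha}E_N^*.$$

Applying the noise bounds to $u_N^\delta-u_N$ gives

$$\|u-u_N^\delta\|\le C(E_N^*+N^\alpha\delta),\qquad\|Au_N^\delta-f^\delta\|\le(1+\Lambda)\delta+CN^{-\alpha}E_N^*.\tag{19}$$

In particular $N=N(\delta)$ is finite. Fix $n\ge N_0$.

*Case $N>n$.* The stopping test fails at $N-1\ge n$. By (19), $(b-1-\Lambda)\delta\le C(N-1)^{-\alpha}E_n^*$. Thus $N^\alpha\delta\le CE_n^*$, and the error is at most $CE_n^*$.

*Case $N\le n$.* Choose a multiple $m$ of $N$ with $n\le m<2n$. Then $u_N^\delta-u_m\in S_m$. By (18) and the stopping test,

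$$\|u_N^\delta-u_m\|\le Cm^\alpha\big((b+1)\delta+Cm^{-\alpha}E_m^*\big)\le C(n^\alpha\delta+E_n^*).$$

Adding $\|u-u_m\|\le CE_n^*$ completes the proof of (5).

For $u\in C^s$ with $0<s\le k$, we have $E_n^*=O(n^{-s})$. Taking $n\asymp\delta^{-1/(s+\alpha)}$ gives the stated rate.

To see that it is optimal, take $0\ne\phi\in C_c^\infty(0,1)$ and put $v_\epsilon(t)=\epsilon^s\phi^{(\nu+1)}(t/\epsilon)$. These functions are bounded in $C^s$, and $\|v_\epsilon\|\asymp\epsilon^s$. Moreover $\|Av_\epsilon\|\le C\epsilon^{s+\alpha}$. This is immediate for $t\le2\epsilon$, and it follows from $\nu+1$ integrations by parts for $t>2\epsilon$.

At noise level $\delta=C\epsilon^{s+\alpha}$, the data $f^\delta=0$ are compatible with both $v_\epsilon$ and $-v_\epsilon$. Every reconstruction method therefore has worst-case error at least of order $\delta^{s/(s+\alpha)}$ on a ball of $C^s$. ∎
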